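\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fq}{\mathbb{F}_q}

\title{A one-page proof of the counting theorem for arcs in $\mathbb{F}_q^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arc is a subset of $\Fq^2$ with no three collinear points. Nenadov proved that there are at most $\binom{(1+\eps)q}{m}$ arcs of size $m\ge C(\eps)\,q^{1/2}(\log q)^{3/2}$. We give a one-page proof that uses only a greedy procedure and the Cauchy--Schwarz inequality. It yields a stronger statement: there is a family of $\exp(O(q^{1/2}(\log q)^{3/2}))$ sets, each of size at most $q+2$, such that every arc lies in one of them. In particular, the upper bound on the total number of arcs improves from $2^{q+q^{2/3+o(1)}}$ to $2^{q+q^{1/2+o(1)}}$.
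\end{abstract}

\section{Introduction}

An \emph{arc} is a subset of $\Fq^2$ with no three collinear points. Each of the $q+1$ lines through a point of an arc contains at most one other point of the arc, so an arc has at most $q+2$ points (Bose~\cite{Bose}). The parabola $\{(x,x^2):x\in\Fq\}$ is an arc, so there are at least $\binom qm$ arcs of size $m$, and at least $2^q$ arcs in total. Throughout, logarithms are natural and
\[
  L=q^{1/2}(\log q)^{3/2}.
\]
Nenadov showed that the lower bound $\binom qm$ is nearly the truth.

\begin{theorem}[Nenadov~\cite{Nen}]\label{thm:main}
For every $\eps>0$ there is $C>0$ such that, for all $m\ge CL$, the number of arcs of size $m$ in $\Fq^2$ is at most $\binom{\lfloor(1+\eps)q\rfloor}{m}$.
\end{theorem}

\paragraph{Previous work.}
Roche-Newton and Warren~\cite{RW} gave estimates which show that this bound fails for $m=o(q^{1/2})$. Bhowmick and Roche-Newton~\cite{BR} proved it for $m\ge q^{2/3+o(1)}$, and bounded the total number of arcs by $2^{q+q^{4/5+o(1)}}$. Chen, Liu, Nie and Zeng~\cite{CLNZ} proved the weaker bound $\binom{O(q)}{m}$ for $m\gg q^{1/2}(\log q)^2$. Lim, Nie and Zeng~\cite{LNZ} simplified the approach of~\cite{CLNZ} by means of container-clique trees, and improved the bound on the total number of arcs to $2^{q+q^{2/3+o(1)}}$ \cite[Theorem~6.1]{LNZ}. All these upper bounds use the hypergraph container theorem~\cite{BMS,ST}.

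The simplest earlier proof of Theorem~\ref{thm:main} that we know is Nenadov's own. It combines a supersaturation lemma from~\cite{BR} with the graph container lemma of Kohayakawa, Lee, R\"odl and Samotij~\cite{KLRS}.

\paragraph{What is new.}
We prove the following stronger statement directly, quoting no results. It involves neither $\eps$ nor $m$.

\begin{theorem}\label{thm:cover}
For every prime power $q$ there is a family of at most $e^{10L}$ subsets of $\Fq^2$, each of size at most $q+2$, such that every arc is contained in one of them.
\end{theorem}

Thus for every $m$ there are at most $e^{10L}\binom{q+2}{m}$ arcs of size $m$, which gives Theorem~\ref{thm:main} with $C=40/\eps$ for $\eps\le1$. Also, there are at most $e^{10L}2^{q+2}=2^{q+O(L)}$ arcs in total, which improves the planar case of the bound in~\cite{LNZ}.

The greedy rule below, and the idea of reconstructing a run from its successful rounds, are due to Kleitman and Winston~\cite{KW}. Convexity over the lines through a point is also the source of the supersaturation lemmas in~\cite{BR,LNZ}. Our contribution is to run the greedy rule once, on the plane itself, and to measure progress by the \emph{excess over Bose's bound $q+2$}. This quantity shrinks geometrically all the way to zero.

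\section{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $A$ be an arc. We maintain two disjoint sets, the \emph{found} points $F$ and the \emph{possible} points $P$, starting from $F=\emptyset$ and $P=\Fq^2$. Put
\[
  s=|F|+|P|-(q+2).
\]
For $x\in P$, let $D(x)$ be the set of $y\in P\setminus\{x\}$ such that the line $xy$ meets $F$. While $s>0$, perform the following round. (Here $P\neq\emptyset$, because $F\subseteq A$ has at most $q+2$ points.)
\begin{quote}
Choose $x\in P$ with $|D(x)|$ largest, breaking ties by a fixed order of $\Fq^2$.\\
If $x\notin A$, delete $x$ from $P$.\\
If $x\in A$, delete $D(x)$ from $P$ and move $x$ from $P$ to $F$.
\end{quote}
Since $A$ is an arc, we always have $F\subseteq A\subseteq F\cup P$. By construction, no line through two points of $F$ meets $P$.

The procedure stops, since $P$ shrinks in every round. At the end, $F\cup P$ contains $A$ and has at most $q+2$ points. This set is determined by the final $F$ alone: a chosen point lies in $A$ exactly when it lies in the final $F$, so we can replay the whole run without knowing $A$. It remains to show that the final $F$ is small.

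Consider a round that starts with $|F|=j\ge1$, and let $v\in F$. Of the $q+1$ lines through $v$, exactly $j-1$ contain another point of $F$, and these miss $P$. The other $t=q+2-j$ lines split $P$ into parts of sizes $n_1,\dots,n_t$. Since $|P|=t+s$, the Cauchy--Schwarz inequality shows that the number of ordered pairs of distinct points of $P$ collinear with $v$ is
\begin{equation}\label{eq:cs}
  \sum_{i=1}^t n_i(n_i-1)\;\ge\;\frac{|P|^2}{t}-|P|\;=\;\frac{|P|\,s}{t}\;\ge\;\frac{|P|\,s}{q+1}.
\end{equation}
No such pair is collinear with two points of $F$. Summing over $v\in F$ therefore gives $\sum_{x\in P}|D(x)|\ge j|P|s/(q+1)$, so the chosen point satisfies
\[
  |D(x)|\ge \frac{js}{q+1}.
\]
This is trivially true for $j=0$ as well.

Hence a round that raises $|F|$ from $j$ to $j+1$ replaces $s$ by $s-|D(x)|\le s\,e^{-j/(q+1)}$. Every other round lowers $s$ by one. So at the start of any round with $|F|=j$ we have
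\[
  1\le s\le q^2\exp\Bigl(-\frac{j(j-1)}{2(q+1)}\Bigr),
\]
which gives $j(j-1)\le4(q+1)\log q\le 6q\log q$. The final $F$ therefore has size at most $2+\sqrt{6q\log q}$, and hence at most $k=\lfloor5\sqrt{q\log q}\rfloor$. The number of subsets of $\Fq^2$ of size at most $k$ is at most $q^{2k}\le e^{10L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1$. Take $C=40/\eps$ and $m\ge CL$. We may also assume $m\le q+2$, since otherwise there are no arcs of size $m$. As $L\ge1/2$, we get $2q\ge m\ge20/\eps$. Thus $\eps q\ge10$, and $n=\lfloor(1+\eps)q\rfloor$ satisfies $n\ge(1+\eps/2)(q+2)$. Therefore
\[
  \binom nm\Big/\binom{q+2}{m}=\prod_{i=0}^{m-1}\frac{n-i}{q+2-i}\ge(1+\eps/2)^m\ge e^{\eps m/4}\ge e^{10L}.
\]
By Theorem~\ref{thm:cover}, the number of arcs of size $m$ is at most $e^{10L}\binom{q+2}{m}\le\binom nm$.
\end{proof}

\section{Comparison with the earlier proof}

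The proof in~\cite{Nen} has two stages. It first fixes a part of the arc, of size $f\approx\sqrt{8q\log q/\eps}$, and builds an auxiliary graph from it. The supersaturation lemma of~\cite{BR} and a case distinction show that this graph is dense on every set of at least $(1+\eps)q$ points. The graph container lemma of~\cite{KLRS}, itself proved by the Kleitman--Winston algorithm, then selects $f$ further points of the arc. Finally, the resulting count for the other $m-2f$ points is converted into one for $m$ points. Two changes remove most of this.

\begin{enumerate}
\item \emph{One set $F$ does both jobs.} The points found so far supply the constraints and also record the run. So there is no preliminary subset to sum over, no pair of stages to balance, and no container lemma whose parameters must be chosen and checked. The procedure has no adjustable parameters.

\item \emph{We track the excess $s$ instead of $|P|$.} The proportion of $P$ that a successful round is sure to remove tends to zero as $|P|$ approaches $q$. This is why the earlier argument stops at $(1+\eps)q$ and carries $\eps$ through every step. The proportion of the excess that is removed is at least $j/(q+1)$, however small the excess is. So the single line~\eqref{eq:cs} replaces both the supersaturation lemma and the local density lemma, with no case distinction on $|P|$ and no assumption that $q$ is large.
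\end{enumerate}

The same changes account for the stronger conclusion. The constant $C$ drops from order $\eps^{-3/2}$ to $40/\eps$, and the covering sets shrink from about $(1+\eps)q$ points to $q+2$. The latter size is best possible for even $q$, when $\Fq^2$ contains arcs of size $q+2$ (hyperovals). The proof uses no algebra, so it applies verbatim to every affine plane of order $q$.

\end{document}
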